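\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\op}{_{\rm op}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{center}{\Large\bf Why almost a helix ?}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

A chain or a curve whose parts of equal length can be superposed with error $\eps$ is proved to lie within $C\eps$ of a helix, with $C$ independent of its length and shape. For infinite chains, and for any fixed proper fraction of a finite one, $C$ is also independent of the dimension of space. The analogous statement for sheets is false.

\begin{center} {\bf Introduction} \end{center}

A line is called {\em homoeomeric} when any part of it can be laid upon any other part of the same length. By a theorem ascribed to Geminus, the only such lines in space are the straight line, the circle and the cylindrical helix \cite{heath}. Rosu \cite{rosu} put this forward as a geometric reason for the shape of DNA. He also noted that the real molecule has the property only approximately, and asked for methods to handle this. The question is whether the theorem of Geminus survives an error. Placing the monomers one after another shows that an error $\eps$ in the superpositions keeps a chain of $N$ steps within about $N\eps$ of a helix, which says little about a long polymer. Here I remove the factor $N$.

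The exact statement is known in many forms: for screw lines in Hilbert space \cite{vns}, for regular assemblies of identical molecular units \cite{cahill}, and for curves carrying a uniformly distributed measure \cite{lp}. Chemists quantify imperfect symmetry by the distance to the nearest symmetric shape \cite{zpa}, and this is the quantity to be bounded below. I know of no earlier bound for it, in terms of the superposition error, that is independent of the length. The closest results belong to two other subjects.

(i) Approximate unitary representations of amenable groups are close to true ones. This holds in the operator norm \cite{kaz}, and in other unitarily invariant norms if the space may be enlarged \cite{gh,dot}. A finite chain, however, supplies only an interval of the group $\mathbb Z$. Moreover, its motions are controlled only on the chain itself, so they can be badly determined when the chain is nearly straight or nearly flat.

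(ii) Returning from an enlarged space is a problem of low-rank approximation with Toeplitz structure. Kapralov {\em et al} \cite{klm} solve such a problem in the Frobenius norm, at the price of logarithmic factors in the rank and an additive error proportional to the size of the matrix. I work with a different error, and can afford neither loss, since the helix must lie in the original space.

The paper has three parts. The first states the theorems. The second reduces the dimension of a helix, which is the main work. The third proves the theorems and gives the counterexample for sheets.

\begin{center} {\bf The DNA macromolecule as a chain} \end{center}

A {\em monomer} is an ordered list $x=(x^1,\dots,x^m)$ of points of $\R^d$. For DNA one has $d=3$, and the points may be the backbone atoms of both strands at one base pair. An isometry, proper or not, acts on all $m$ points at once, and I put
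\[
\|x-y\|^2=\frac1m\sum_{a=1}^m|x^a-y^a|^2 .
\]
A {\em chain} is a sequence of monomers $x_0,\dots,x_N$. It is {\em helical} if it has the form $g^ty$ for one isometry $g$ and one monomer $y$. For errors $e_t$ indexed by the integers of an interval $I\subset[0,N]$, the symbol $|e_t|_I$ denotes either
\[
\max_{t\in I}\|e_t\|\qquad\mbox{or}\qquad
\Big(\frac1{N+1}\sum_{t\in I}\|e_t\|^2\Big)^{1/2}.
\]
The second choice corresponds to the root mean square deviation of structural biology. Either may be adopted, provided it is kept in both hypothesis and conclusion.

Let $\eps>0$. The chain is {\em $\eps$-homoeomeric} if for every $h=1,\dots,N$ there is an isometry $g_h$ with
\begin{equation}\label{hyp}
|x_{t+h}-g_hx_t|_{[0,N-h]}\le\eps .
\end{equation}
No relation between the different $g_h$ is assumed.

\medskip\noindent
{\bf Theorem 1.} {\em There is an absolute constant $C$ such that the following holds for all $d$, $m$, $N$ and every $\eps$-homoeomeric chain.

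(a) For every $0<\kappa<1$ there is a helical chain in $\R^d$ with
\[
|x_t-g^ty|_{[0,(1-\kappa)N]}\le C\kappa^{-2}\eps .
\]

(b) There is a helical chain in $\R^d$ with
\[
|x_t-g^ty|_{[0,N]}\le Cd^6\eps .
\]

(c) If the chain is indexed by $\mathbb Z$, and for each $h\geq1$ some isometry $g_h$ gives $\sup_t\|x_{t+h}-g_hx_t\|\le\eps$, then there is a helical chain in $\R^d$ with $\sup_t\|x_t-g^ty\|\le C\eps$.}

\medskip
By (\ref{hyp}), part (a) applies to every stretch of the same length, with congruent copies of a single helical chain. Conversely, a chain within $\delta$ of a helical one is $2\delta$-homoeomeric, as one sees by taking $g_h=g^h$. Thus the linear dependence on $\eps$ is the best possible. In ordinary space, {\em the superposition error and the distance to the nearest helical chain agree up to universal factors}.

Next let $\gamma$ be a continuous map from $[0,L]$ or $\R$ to monomers, that is, a curve with $m$ strands. Call it $\eps$-homoeomeric if for each $h>0$ some isometry $g_h$ gives $\|\gamma(t+h)-g_h\gamma(t)\|\le\eps$ whenever both terms are defined. A {\em helix} is a curve $\sigma_ty$, where $\sigma_t$ is a continuous one-parameter group of isometries of $\R^d$.

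\medskip\noindent
{\bf Theorem 2.} {\em There is an absolute constant $C$ such that every $\eps$-homoeomeric curve on $[0,L]$ is uniformly within $C\kappa^{-2}\eps$ of a helix on $[0,(1-\kappa)L]$, for each $0<\kappa<1$, and uniformly within $Cd^6\eps$ of a helix on all of $[0,L]$. Every $\eps$-homoeomeric curve on $\R$ is uniformly within $C\eps$ of a helix.}

\medskip
For $d=3$ and $m=1$, a nonconstant helix in this sense is one of the three lines of Geminus. For $m=2$ it consists of two coaxial helices of equal pitch, with the usual degenerate cases. No smoothness, thickness or lower bound on the curvature is assumed.

\begin{center} {\bf Can a helix be brought down to $d$ dimensions ?} \end{center}

All spaces here are Euclidean and finite-dimensional. For matrices, $\|\cdot\|$ is the Hilbert--Schmidt norm, $\|\cdot\|\op$ is the operator norm, and $[U,A]=UA-AU$. The notation $a\lesssim b$ means that $a$ is at most an absolute constant times $b$. The aim is the following result.

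\medskip\noindent
{\bf Proposition.} {\em Let $U$ be an orthogonal operator on $H$, let $Z_0:\R^m\to H$ be linear, and put $Z_t=U^tZ_0$. Let $P$ be an orthogonal projection of rank $d$, and suppose that $\beta>0$ satisfies
\[
\frac1{M+1}\sum_{t=0}^M\|(1-P)Z_t\|^2\le\beta^2 .
\]
Let $q$ be an integer with $2\le q\le M/4$, and put $I=[q+1,M-q-1]$. Then there are a $d$-dimensional subspace $W\subset H$, an orthogonal operator $B$ on $W$, and a linear map $Y:\R^m\to W$ such that}
\[
\max_{t\in I}\|Z_t-B^tY\|\lesssim\beta M/q .
\]

Two standard commutator estimates will be needed. If $A$ is symmetric with eigenvalues $\lambda_i$, then in an orthonormal eigenbasis
\begin{equation}\label{lip}
[U,\varphi(A)]_{ij}=U_{ij}\big(\varphi(\lambda_j)-\varphi(\lambda_i)\big).
\end{equation}
Hence $\|[U,\varphi(A)]\|\le{\rm Lip}(\varphi)\|[U,A]\|$. Also, for a fixed smooth function $\psi$ of compact support,
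\begin{equation}\label{smooth}
\|[U,\psi(A)]\|\op\le C_\psi\|[U,A]\|\op .
\end{equation}
This follows from Fourier inversion and $\|[U,e^{i\xi A}]\|\op\le|\xi|\,\|[U,A]\|\op$.

\medskip\noindent
{\bf Lemma 1.} {\em If $W,W'\subset H$ have the same dimension, there is a linear isometry $B:W\to W'$ with $|Bv-v|\le2\,{\rm dist}(v,W')$ for all $v\in W$.}

\medskip\noindent
{\em Proof.} Write the orthogonal projection from $W$ to $W'$ in polar form $BA$, where $0\le A\le1$. Then $|v-BAv|={\rm dist}(v,W')$, and
\[
|Bv-BAv|^2=|(1-A)v|^2\le\langle v,(1-A^2)v\rangle={\rm dist}(v,W')^2.\qquad\Box
\]

The next lemma picks a prescribed number of almost invariant directions out of a large eigenspace. The averaging in its proof is a familiar device in the theory of almost commuting matrices; see for instance \cite{has}.

\medskip\noindent
{\bf Lemma 2.} {\em Let $U$ be orthogonal, let $0\le\Psi\le1$, and let $\|[U,\Psi]\|\op\le\alpha$ with $\alpha>0$. Suppose that $1$ is an eigenvalue of $\Psi$ of multiplicity at least $2k$. Then there is an operator $0\le G_0\le1$ of rank at most $2k$ such that $\|[U,G_0]\|\op\le16\pi\alpha$ and $\Psi G_0\Psi$ has at least $k$ eigenvalues $\ge1/32$.}

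\medskip\noindent
{\em Proof.} If $\alpha\ge1/16$, take the projection on a $k$-dimensional subspace of the eigenspace. Otherwise complexify $H$, and divide the unit circle into $2\lfloor1/(8\alpha)\rfloor\ge4$ equal half-open arcs. Their length $\theta$ satisfies $8\pi\alpha\le\theta\le16\pi\alpha$.

Let $a(u)$ be the function on the circle that is proportional to $\cos(\pi u/\theta)$ for $|u|\le\theta/2$, vanishes elsewhere, and has mean square $1$. Put $w_s=|\hat a(s)|^2$. By Parseval's identity, $\sum w_s=1$ and $\sum s^2w_s=(\pi/\theta)^2$. The function $\sum w_se^{isu}$ is the autocorrelation of $a$, so it vanishes for $\theta\le|u|\le\pi$. Define
\[
\widetilde\Psi=\sum_{s\in\mathbb Z}w_sU^s\Psi U^{-s}\ge0 .
\]
Then $\|\widetilde\Psi-\Psi\|\op\le\alpha\sum|s|w_s\le\alpha\pi/\theta\le1/8$. Moreover, $\widetilde\Psi$ has no matrix elements between the spectral subspaces of $U$ belonging to two different, nonadjacent arcs.

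Let $E_0$ and $E_1$ be the spectral projections of $U$ for the even and the odd arcs. Positivity gives
\[
\widetilde\Psi\le2\big(E_0\widetilde\Psi E_0+E_1\widetilde\Psi E_1\big).
\]
The left side has at least $2k$ eigenvalues $\ge7/8$. Therefore one of the operators $E_i\widetilde\Psi E_i$ has at least $k$ eigenvalues $\ge7/16$. It is block diagonal with respect to the arcs, so the corresponding $k$ orthonormal eigenvectors can each be chosen in the spectral subspace of a single arc. Let $Q$ be the projection on their span.

The projection $Q$ commutes with the operator obtained from $U$ by moving each eigenvalue to the midpoint of its arc. Hence $\|[U,Q]\|\op\le\theta$. Also $Q\Psi Q\ge\frac5{16}Q$, so $|\Psi v|\ge\frac5{16}|v|$ on the range of $Q$. It follows that $\Psi Q\Psi$ has $k$ eigenvalues $\ge1/16$. The real operator $G_0=(Q+\overline Q)/2\ge Q/2$ has all the required properties. $\Box$

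\medskip\noindent
{\em Proof of the Proposition.} Assume $\dim H>d$, as otherwise there is nothing to prove, and write $P'=1-P$. I shall construct an operator of rank at most $d$ that nearly fixes the $Z_t$ and nearly commutes with $U$ on them.

\medskip
(I).- {\em An almost invariant operator.} For $0\le r\le q+1$ and a parameter $\tau>0$, put
\[
S_r=\frac1{M+1}\sum_{t=r}^{M-r}Z_tZ_t^T,\qquad R_r=\tau(\tau+S_r)^{-1}.
\]
Put also
\[
S=S_{q+1},\qquad D=\frac1{q-1}\sum_{r=1}^{q-1}R_r,\qquad \Lambda=R_q-R_0,\qquad \nu=\beta^2/\tau .
\]
The $S_r$ decrease with $r$, and $S_{r+1}\le U^{\pm1}S_rU^{\mp1}\le S_{r-1}$ for $1\le r\le q$. Inversion reverses the order of positive operators. Thus the $R_r$ increase, $0\le D\le1$, $0\le\Lambda\le R_q\le1$, and for $1\le r\le q-1$
\[
R_{r-1}\le U^{\pm1}R_rU^{\mp1}\le R_{r+1}.
\]
Summing over $r$ gives $-\Lambda\le(q-1)(U^{\pm1}DU^{\mp1}-D)\le\Lambda$. Consequently there are operators $F_1,F_2$ of operator norm at most $1$ such that
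\begin{equation}\label{comm}
(q-1)[U,D]=\Lambda^{1/2}F_1\Lambda^{1/2}U=U\Lambda^{1/2}F_2\Lambda^{1/2}.
\end{equation}

The operator $R_rSR_r\le R_rS_rR_r$ is bounded above both by $\tau$ and by $S_r$, and $\Tr P'S_r\le\beta^2$. Averaging over $r$ with the triangle inequality gives
\begin{equation}\label{DS}
\|DS^{1/2}\|\op\le\sqrt\tau,\qquad\|P'DS^{1/2}\|\le\beta .
\end{equation}
From $\Lambda\le R_q$ and $USU^T\le S_q$ one obtains
\begin{equation}\label{LS}
\|\Lambda^{1/2}US^{1/2}\|\op\le\|R_q^{1/2}S_q^{1/2}\|\op\le\sqrt\tau .
\end{equation}
Finally, $\Lambda$ and $1-D$ are both at most $1-R_0\le S_0/\tau$. Hence
\begin{equation}\label{tr}
\Tr P'\Lambda\le\nu,\qquad\Tr P'(1-D)\le\nu .
\end{equation}

\medskip
(II).- {\em Admissible operators.} Suppose that $G\ge0$ satisfies
\begin{equation}\label{adm}
\|G\|\op\lesssim1,\qquad\|GP\|\lesssim\sqrt\nu .
\end{equation}
Writing $G=GP+GP'$ and using (\ref{tr}), one finds $\|G\Lambda^{1/2}\|\lesssim\sqrt\nu$. The two forms of (\ref{comm}) then give
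\begin{equation}\label{G1}
\|G[U,D]\|+\|[U,D]G\|\lesssim\sqrt\nu/q .
\end{equation}
Since $\sqrt{\nu\tau}=\beta$, the same splitting together with (\ref{comm})--(\ref{LS}) gives
\begin{equation}\label{G2}
\|GDS^{1/2}\|\lesssim\beta,\qquad\|G[U,D]S^{1/2}\|\lesssim\beta/q .
\end{equation}
Call $G$ {\em admissible} if, besides (\ref{adm}), it satisfies $\|[U,G]\|\lesssim\sqrt\nu/q$.

For $0<a<1$, let $n(a)$ be the number of eigenvalues of $D$ smaller than $a$. Let $\Pi_a$ be the spectral projection of $D$ for $[a,1]$. Since $1-\Pi_a\le(1-D)/(1-a)$, the bound (\ref{tr}) gives
\begin{equation}\label{count}
0\le\|\Pi_aP\|^2=d-n(a)+\Tr P'(1-\Pi_a)\le d-n(a)+\frac{\nu}{1-a}.
\end{equation}
Let $\chi_{a,b}$ be the continuous function equal to $0$ up to $a$, equal to $1$ from $b$ on, and linear in between. For fixed $a<b<1$, I claim that
\begin{equation}\label{claim}
d-n(a)\le8\nu\quad\Longrightarrow\quad\chi_{a,b}(D)\ \mbox{is admissible.}
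\end{equation}
Indeed, by (\ref{count}) both $\Pi_a$ and $\chi_{a,b}(D)$ satisfy (\ref{adm}). By (\ref{lip}), an entry of $[U,\chi_{a,b}(D)]$ vanishes unless one of the two eigenvalues is at least $a$. Therefore
\[
\|[U,\chi_{a,b}(D)]\|\le\frac{\|\Pi_a[U,D]\|+\|[U,D]\Pi_a\|}{b-a}\lesssim\frac{\sqrt\nu}q ,
\]
where the last step is (\ref{G1}).

\medskip
(III).- {\em Obtaining the exact dimension.} Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $D$. They depend continuously on $\tau$ and tend to $1$ as $\tau\to\infty$. From now on, $\tau$ is the least number $\ge\beta^2/d$ for which $\lambda_{d+1}\ge1/2$. Then either $\nu=d$ or $\lambda_{d+1}=1/2$. I claim that there is an admissible $G$ such that
\begin{equation}\label{rank}
DGD\ \mbox{has at most $d$ eigenvalues smaller than}\ c=2^{-11}.
\end{equation}

If $d-n(1/4)\le8\nu$, take $G=\chi_{1/4,1/2}(D)$. It is admissible by (\ref{claim}), and $DGD$ has the eigenvalues $\lambda_j^2\ge1/4$ for $j>d$.

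Suppose instead that $d-n(1/4)>8\nu$. Then $\nu<d$, so $\lambda_{d+1}=1/2$. Put $k=n(3/4)-d$. By (\ref{count}), $1\le k\le4\nu$. The eigenvalues $\lambda_j$ with $n(1/4)<j\le d$ lie in $[1/4,1/2]$, and there are more than $8\nu\ge2k$ of them.

Fix a smooth function $0\le\psi\le1$ that equals $1$ on $[1/4,1/2]$ and is supported in $(1/8,5/8)$, and put $\Psi=\psi(D)$. By (\ref{smooth}) and (\ref{comm}), Lemma 2 applies with $\alpha\lesssim1/q$. With the operator $G_0$ that it provides, define
\[
G=\chi_{5/8,3/4}(D)+\Psi G_0\Psi .
\]
The first term is admissible by (\ref{claim}), because $n(5/8)>d$. The second has operator norm at most $1$ and rank at most $2k\le8\nu$. Its commutator with $U$ has rank at most $16\nu$ and operator norm $\lesssim1/q$. So it is admissible too, and so is $G$.

The two terms act on orthogonal spectral subspaces of $D$. The first contributes to $DGD$ at least $\dim H-n(3/4)$ eigenvalues $\ge9/16$. The second acts on a subspace where $D\ge1/8$, and so contributes at least $k$ eigenvalues $\ge8^{-2}/32=c$. The total is $\dim H-d$, which proves (\ref{rank}).

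\medskip
(IV).- {\em The reduced motion.} Put $A=DGD$. Expanding
\[
[U,A]=[U,D]GD+D[U,G]D+DG[U,D]
\]
and using (\ref{DS}), (\ref{G1}), (\ref{G2}) and admissibility, one obtains
\begin{gather*}
\|AS^{1/2}\|\op\lesssim\sqrt\tau,\qquad\|AS^{1/2}\|\lesssim\beta,\\
\|[U,A]\|\lesssim\sqrt\nu/q,\qquad\|[U,A]S^{1/2}\|\lesssim\beta/q .
\end{gather*}
Let $\varphi(u)=1/\max(u,c)$, a bounded Lipschitz function, and put $K=\varphi(A)A$. By (\ref{rank}), the operator $T=1-K$ has rank at most $d$. Since $[U,K]=[U,\varphi(A)]A+\varphi(A)[U,A]$, the last four estimates and (\ref{lip}) give
\[
\|KS^{1/2}\|\lesssim\beta,\qquad\|[U,K]S^{1/2}\|\lesssim\beta/q .
\]
For any operator $L$ one has $\sum_{t\in I}\|LZ_t\|^2=(M+1)\|LS^{1/2}\|^2$, and $I$ contains at least $(M+1)/3$ integers. With the Cauchy--Schwarz inequality, this yields
\begin{equation}\label{var}
\min_{t\in I}\|KZ_t\|\lesssim\beta,\qquad\sum_{t\in I}\|[U,K]Z_t\|\lesssim\beta M/q .
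\end{equation}
Now $KZ_{t+1}=UKZ_t-[U,K]Z_t$, so (\ref{var}) bounds the total variation of $\|KZ_t\|$ on $I$. Hence $\|Z_t-TZ_t\|\lesssim\beta M/q$ throughout $I$.

Let $W$ be a $d$-dimensional subspace containing the range of $T$. Lemma 1, applied to $UW$ and $W$, gives an orthogonal operator $B$ on $W$ with $|Bv-Uv|\le2\,{\rm dist}(Uv,W)$ for $v\in W$. Since $TZ_{t+1}-UTZ_t=[U,K]Z_t$ and $TZ_{t+1}$ takes values in $W$,
\[
\|TZ_{t+1}-BTZ_t\|\le3\|[U,K]Z_t\| .
\]
Summing with (\ref{var}) proves the Proposition, with $Y=B^{-q-1}TZ_{q+1}$. $\Box$

\begin{center} {\bf Almost homogeneous curves and their motions} \end{center}

I now prove the two theorems. Adding up the errors for $h=1$ gives, for either choice of norm,
\begin{equation}\label{triv}
\|x_t-g_1^tx_0\|\le(N+1)\eps .
\end{equation}
This settles Theorem 1(a) when $\kappa N<10$. In (I) and (II) I therefore assume $\kappa N\ge10$ and put $p=\lfloor\kappa N/5\rfloor$. Then $p\ge2$ and $\kappa N/10\le p\le N/5$.

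\medskip
(I).- {\em Motions fixing the origin.} Suppose first that all the $g_h$ are orthogonal maps $O_h$, and put $O_0=1$. Write $x_t$ as a $d\times m$ matrix $X_t$, with its columns divided by $\sqrt m$. I begin by finding an exact helical chain in a larger space. This is an adaptation to intervals, through an induced representation, of the dilation idea of \cite{dot}.

Define $\widetilde X_{s+jp}=O_p^jX_s$ for $0\le s<p$ and $j\in\mathbb Z$. For $0\le t\le N$,
\[
X_t-\widetilde X_t=\sum_{0\le i<\lfloor t/p\rfloor}O_p^i\big(X_{t-ip}-O_pX_{t-(i+1)p}\big).
\]
By (\ref{hyp}), it follows that $|X_t-\widetilde X_t|_{[0,N]}\le N\eps/p$. In $H=(\R^d)^p$ put
\[
Z_t=p^{-1/2}\big(O_s^{-1}\widetilde X_{t+s}\big)_{s=0}^{p-1},\qquad Jv=p^{-1/2}(v,\dots,v).
\]
Since $\widetilde X_{t+p}=O_p\widetilde X_t$, one has exactly $Z_{t+1}=UZ_t$ for the orthogonal map
\[
U(v_0,\dots,v_{p-1})=\big(O_0^{-1}O_1v_1,\ \dots,\ O_{p-2}^{-1}O_{p-1}v_{p-1},\ O_{p-1}^{-1}O_pv_0\big).
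\]
Put $M=N-p\ge4p$. For $0\le t\le M$,
\[
\|Z_t-JX_t\|^2=\frac1p\sum_{s=0}^{p-1}\|\widetilde X_{t+s}-O_sX_t\|^2,
\]
and therefore $|Z_t-JX_t|_{[0,M]}\le(N/p+1)\eps\lesssim\eps/\kappa$.

Apply the Proposition with $q=p$, with $P$ the projection on $J\R^d$, and with $\beta\lesssim\eps/\kappa$. It gives
\[
|JX_t-B^tY|_I\lesssim\kappa^{-2}\eps,\qquad I=[p+1,N-2p-1].
\]
Lemma 1 provides an isometry $B_1:W\to J\R^d$ such that
\[
\|JX_t-B_1B^tY\|\le3\|JX_t-B^tY\| .
\]
The sequence $J^{-1}B_1B^tY$ is an orbit of an orthogonal map of $\R^d$. Finally, use (\ref{hyp}) with $h=p+1$ to move $I$ to the beginning of the chain. This yields an orthogonal map $O$ and a monomer $y$ with
\begin{equation}\label{lin}
|x_t-O^ty|_{[0,N-3p-2]}\lesssim\kappa^{-2}\eps .
\end{equation}
Note that $N-3p-2\ge N-4p\ge\max(2,(1-\kappa)N)$.

\medskip
(II).- {\em General motions.} Lift every point $v$ of the chain to $(v,R)\in\R^{d+1}$, with $R$ large. If $g_hv=O_hv+b_h$, the orthogonal matrix
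\[
\exp\left[\frac1R\begin{pmatrix}0&b_h\\-b_h^T&0\end{pmatrix}\right]\begin{pmatrix}O_h&0\\0&1\end{pmatrix}
\]
takes $(v,R)$ to $(g_hv,R)+o(1)$ as $R\to\infty$. Only finitely many points and motions are involved. So for large $R$ the lifted chain is $2\eps$-homoeomeric with orthogonal motions, and (\ref{lin}) gives an orthogonal map $O^{(R)}$ and a monomer $y^{(R)}$.

Let $e$ be the last coordinate vector, and move the origin to $Re$. Then $O^{(R)}$ becomes the isometry $v\mapsto O^{(R)}v+R(O^{(R)}e-e)$. By (\ref{lin}) at $t=0$ and $t=1$, the translated monomer and its image remain bounded as $R\to\infty$. Hence $R(O^{(R)}e-e)$ remains bounded. Along a subsequence the monomers converge, and the isometries converge to one whose linear part fixes $e$. The limit has the form $(v,u)\mapsto(gv,u+u_0)$, where $g$ is an isometry of $\R^d$. Dropping the last coordinate proves Theorem 1(a).

\medskip
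(III).- {\em The end of the chain.} I extrapolate by means of a polynomial with prescribed zeros and small modulus on the unit circle. This method goes back to Hal\'asz; see \cite{erd}.

Put $n=d+1$, $k=\lceil n\log n\rceil$ and $\ell=nk$. If $N<\ell+2$, part (b) follows from (\ref{triv}). Otherwise let $h=\lfloor N/(\ell+2)\rfloor$. Part (a) with $\kappa=h/N$ gives $y_t=g^ty$ such that
\[
|x_t-y_t|_{[0,N-h]}\le E,\qquad E\lesssim\ell^2\eps .
\]
The sequence $f_t=g_hy_{t-h}-y_t$ then satisfies $|f_t|_{[h,N-h]}\le2E+\eps$.

Let $\Gamma$ be the $n\times n$ matrix that represents $g$ on vectors $(v,1)$. The eigenvalues $z_1,\dots,z_n$ of $\Gamma^{-h}$ have modulus $1$. With $\rho=1-1/n$, define
\[
b(z)=(1-z)\sum_{i=0}^{k-1}(\rho z)^i,\qquad F(z)=\prod_{j=1}^nb(z/z_j)=1+\sum_{i=1}^\ell a_iz^i .
\]
On the unit circle,
\[
|b(z)|\le\frac{2(1+\rho^k)}{1+\rho}\le\frac{1+1/n}{1-1/(2n)},
\]
so $|F|\le6$ there. Parseval's identity gives $\sum|a_i|\le6\sqrt\ell$.

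The characteristic polynomial of $\Gamma^{-h}$ divides $F$, so $F(\Gamma^{-h})=0$. Since $f_t$ is a fixed linear function of $\Gamma^t$,
\[
f_t=-\sum_{i=1}^\ell a_if_{t-ih}.
\]
For $N-h<t\le N$, all the indices on the right lie in $[h,N-h]$. Thus $|f_t|_{(N-h,N]}\le6\sqrt\ell\,(2E+\eps)$. The identity
\[
x_t-y_t=(x_t-g_hx_{t-h})+(g_hx_{t-h}-g_hy_{t-h})+f_t
\]
now gives $|x_t-y_t|_{[0,N]}\lesssim\ell^{5/2}\eps\lesssim d^6\eps$. This is Theorem 1(b).

\medskip
(IV).- {\em Infinite chains.} Apply (a), with the maximum norm and $\kappa=1/2$, to $x_{-j},\dots,x_{3j}$. One obtains an isometry $g$ and a monomer $y$, depending on $j$, with $\|x_t-g^ty\|\lesssim\eps$ for $|t|\le j$. As $j\to\infty$, both $y$ and $gy$ remain bounded. A subsequence of the pairs $(g,y)$ therefore converges, and its limit proves (c). Theorem 1 is established. $\Box$

\medskip
(V).- {\em Continuous curves.} Choose $\mu>0$ such that $\|\gamma(s)-\gamma(t)\|\le3\eps$ whenever $|s-t|\le2\mu$. On $[0,L]$ this is possible by uniform continuity, and I take $\mu=L/N$ with $N$ large. On $\R$ it is possible because
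\[
\|\gamma(t+u)-\gamma(t)\|\le\|\gamma(u)-\gamma(0)\|+2\eps .
\]
The chain $\gamma(j\mu)$ is $\eps$-homoeomeric in the maximum norm. The appropriate part of Theorem 1 gives $\|\gamma(j\mu)-g^jy\|\le E$ on the required range, where $E$ is the bound stated in that part. In particular, $\|g^2y-y\|\le2E+3\eps$.

The motion $g^2$ is proper. In suitable Cartesian coordinates it consists of rotations in mutually orthogonal planes, by angles in $[-\pi,\pi]$, and a translation orthogonal to these planes. Multiplying the angles and the translation by $t/(2\mu)$ defines a one-parameter group $\sigma_t$ with $\sigma_{2\mu}=g^2$. Because of the range of the angles,
\[
\|\sigma_uy-y\|\le\|g^2y-y\|\qquad(0\le u\le2\mu).
\]
For a given $t$, let $j$ be the largest even integer with $j\mu\le t$. Then
\begin{align*}
\|\gamma(t)-\sigma_ty\|&\le\|\gamma(t)-\gamma(j\mu)\|+\|\gamma(j\mu)-g^jy\|+\|y-\sigma_{t-j\mu}y\|\\
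&\le3E+6\eps .
\end{align*}
This proves Theorem 2. $\Box$

\medskip
(VI).- {\em Sheets behave differently.} One might expect the same result for arrays with two indices, a helical chain being replaced by an orbit of two commuting isometries. It fails already for eight points. In $\mathbb C^2=\R^4$ take
\[
x(s,t)=i^s(R,\ s+it),\qquad s=0,1,2,3,\quad t=0,1 .
\]
The shift by $(h,k)$ is reproduced, with error $O(1/R)$, by the unitary matrix
\[
i^h\exp\left[\frac1R\begin{pmatrix}0&-\bar a\\a&0\end{pmatrix}\right],\qquad a=h+ik .
\]
So the superposition error tends to zero as $R\to\infty$. Now put $x^*(s,t)=x(3-s,1-t)$ and
\[
\Phi(x)=3x(0,0)+x(1,0)+x(2,0)-x(3,0)-2x(0,1)-2x(1,1).
\]
Direct substitution gives $\Phi(x)=0$ and $\Phi(x^*)=(0,4-4i)$.

Let $y(s,t)$ be an orbit of two commuting isometries. The distance $|y(u)-y(v)|$ is an even function of $u-v$. The coefficients $c_u$ of $\Phi$ sum to zero, so
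\[
|\Phi(y)|^2=-\frac12\sum_{u,v}c_uc_v|y(u)-y(v)|^2=|\Phi(y^*)|^2 .
\]
Since $\sum|c_u|=10$, it follows that $4\sqrt2\le20\max|x-y|$. Thus $x$ stays at distance more than $1/4$ from every such orbit, however large $R$ is. No bound linear in the superposition error can hold for sheets.

\begin{center} {\bf Conclusion} \end{center}

The geometric argument for the helix does not require perfect regularity. A molecule whose shifted copies fit to accuracy $\eps$ is a helix, or a bundle of coaxial helices, to accuracy of order $\eps$. This holds whatever its length, its radius, its pitch and the number of its strands. The last example shows that it matters that a polymer is a chain.

The hypothesis involves long shifts as well as short ones. It therefore concerns stretches of DNA that are regular as a whole, and not a long molecule coiled at random.

The absolute constants have not been optimized. I have also not decided whether the factor $d^6$, which is needed here only at the end of a finite chain, can be removed. For $d=3$ it is just a number.

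\end{document}
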